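\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\ram}{ram}
\DeclareMathOperator{\Sym}{Sym}

\title{Curves with a prescribed number of minimal pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the number of pencils that compute the gonality of a curve. For $k\le (g+1)/2$, a pencil of degree $k$ imposes $c=g+2-2k$ conditions on a curve of genus $g$, so at most $(3g-3)/c$ such pencils can impose independent conditions. We construct curves of gonality $k$ with exactly $m$ minimal pencils, imposing independent conditions, for every $m\le (3g-O(\log g))/c-O(1)$. In genus $2k-1$ we obtain every $m\le 3g-66$. This gives an asymptotically sharp answer, for $c=o(g)$, to the transverse case of an existence problem studied by Coppens and Kemeny. The proof uses admissible covers to find equations for the gonality locus near a bouquet of elliptic chains. As an application, the extremal Betti number of a canonical curve of genus $2k-1$ takes the value $m(k-1)$ for every $m\le 3g-66$.
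\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

In this paper, we construct curves with many pencils of minimal degree, keeping exact control of their number. The curves are found by intersecting branches of the gonality locus at the boundary of the moduli space. We work over $\CC$.

\subsection{The problem}
Let $C$ be a smooth curve of genus $g$ and gonality $k\le (g+1)/2$. A \emph{minimal pencil} is a map $f\colon C\to\PP^1$ of degree $k$, up to automorphisms of the target. The $k$-gonal curves form a locus of codimension
\[
c=g+2-2k
\]
in $\cM_g$. We consider the following question, which goes back to work of Coppens~\cite{Co97,Co00} and is singled out by Kemeny in his study of canonical syzygies~\cite[Introduction]{Ke}.
\begin{quote}
\emph{For which $(g,k,m)$ is there a curve of genus $g$ and gonality $k$ with exactly $m$ minimal pencils?}
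\end{quote}

Deformation theory suggests a natural range. Let $R_f$ be the ramification divisor of $f$, let $L=f^*\mathcal O(1)$, and put
\[
N_f=H^0(C,\omega_C^{2}(-R_f))\subset H^0(C,\omega_C^2).
\]
This is the annihilator of the first order deformations of $C$ to which $f$ extends. It is isomorphic to $H^0(\omega_C\otimes L^{-2})$, so its dimension is $c+h^0(L^2)-3\ge c$. The pencil has \emph{type I} if equality holds. We call pencils $f_1,\dots,f_m$ \emph{transverse} if they have type I and the sum of the spaces $N_{f_i}$ is direct. This is the self-transversality of the map from Hurwitz space to $\cM_g$ that is assumed in~\cite{Ke}. It forces
\begin{equation}\label{eq:bound}
mc\le 3g-3.
\end{equation}

\subsection{State of the art}
The case $m=1$ is due to Arbarello--Cornalba~\cite{AC}, and the case $m=2$ to Coppens~\cite{Co97}. For $m\ge3$ there are results in small gonality, and results based on plane models, where projection from a singular point supplies a pencil; see~\cite{CK,Co00}. For $(g,k)=(11,6)$, Keneshlou and Schreyer give computer-assisted constructions, including transverse examples with $5\le m\le 9$~\cite{KS}. We know of no earlier transverse examples with $m$ unbounded.

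There are two difficulties. The curves in question have only $3g-3-mc$ moduli, so they are nearly rigid when~\eqref{eq:bound} is close to an equality. Moreover, some pencils can force the existence of others. In genus $7$, two pencils $L_1,L_2$ of degree $4$ typically come with a third, namely $\omega_C\otimes L_1^{-1}\otimes L_2^{-1}$.

\subsection{Main results}
We begin with the case $c=1$, where the gonality locus is the Hurwitz divisor and~\eqref{eq:bound} reads $m\le 3g-3$.

\begin{maintheorem}\label{thm:A}
Let $g=2k-1$ and $1\le m\le 3g-66$. There is a smooth curve of genus $g$ and gonality $k$ with exactly $m$ minimal pencils, and these pencils are simply branched and transverse.
\end{maintheorem}

The next result allows any codimension $c$.

\begin{maintheorem}\label{thm:B}
Let $c=g+2-2k\ge1$ and $m\ge2$, and assume that
\[
(m+68)\,c+6\lceil\log_2 m\rceil\le 3g.
\]
There is a smooth curve of genus $g$ and gonality $k$ with exactly $m$ minimal pencils, and these pencils are simply branched and transverse.
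\end{maintheorem}

In both cases, transversality implies that the locus of $k$-gonal curves with exactly $m$ minimal pencils has a component of the expected codimension $mc$. By~\eqref{eq:bound}, the largest $m$ for which a transverse example exists is asymptotic to $3g/c$ whenever $c=o(g)$. For fixed $m\geq 2$ and large $g$, Theorem~\ref{thm:B} covers every gonality with
\[
\frac g2\Bigl(1-\frac{3}{m+69}\Bigr)\le k\le\frac{g+1}{2}.
\]

Experiments of Schreyer suggest that the extremal Betti number $b_{g-k,1}=\dim K_{g-k,1}(C,\omega_C)$ equals $m(g-k)$. Kemeny proved this under hypotheses that include transversality and the linear independence of certain rank four quadrics~\cite[Theorem~0.1]{Ke}. We show that when $c=1$, transversality is enough.

\begin{maintheorem}\label{thm:C}
Let $C$ have genus $g=2k-1\ge7$ and gonality $k$. If $C$ has exactly $m$ minimal pencils and they are transverse, then $b_{k-1,1}=m(k-1)$. In particular, this value occurs for every $1\le m\le 3g-66$.
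\end{maintheorem}

\subsection{Outlook and techniques}
We degenerate to a curve made of $c$ loops of elliptic curves through a common component. Each branch of the gonality locus at this curve determines a lattice path on each loop, and satisfies an equation that is, to leading order, monomial in the smoothing parameters and in values of Weierstrass $\sigma$-functions. We find a point at which the equations of exactly $m$ branches hold, with independent differentials, and move it into the interior of the moduli space.

Several ingredients have precedents. Lattice paths index pencils on chains of loops in~\cite{CDPR}, and cyclic arrangements of loops are studied in~\cite{LPP}. Attaching trees to complete a partial map to an admissible cover is the modification technique of~\cite{ABBR,LNR}. Lam--Ng--Ranganathan realize several functions on one curve by intersecting their separate realizability loci in the expected dimension~\cite[Section~5]{LNR}, using a theorem of Osserman--Payne~\cite{OP}. Section~\ref{sec:lift} uses the same principle. We keep leading coefficients as well as valuations, so the implicit function theorem suffices.

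Our results do not settle the question for every triple. The constants $66$ and $68$ have not been optimized, and the values of $m$ between our bounds and~\eqref{eq:bound} remain open. In particular, Theorem~\ref{thm:B} says nothing when $c>3g/70$. We also do not treat pencils that fail to be transverse.

\section{Admissible covers and ramification}

We recall the local structure of the space of admissible covers, following~\cite[Section~4]{HM} and~\cite[Section~3]{Mo}, and record two elementary estimates.

\subsection{Limits and deformations}\label{sec:limits}
An \emph{admissible cover} is a finite map $\varphi\colon C'\to T$ of connected nodal curves with the following properties. The target has genus $0$, and is stable when marked at the branch points in its smooth locus. The nodes of $C'$ are the preimages of the nodes of $T$. The two branches at a node of $C'$ map to the two branches at its image with the same ramification order, called the \emph{index} of the node. Any ramification is allowed over the marked points.

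The deformation space $D_\varphi$ has the following coordinates: the moduli of the pointed components of $T$, a smoothing parameter for each node of $T$, and a smoothing parameter for each node of $C'$. For suitable choices, the only relations are
\begin{equation}\label{eq:HM}
u=t^{e},
\end{equation}
where $t$ belongs to a node of index $e$ and $u$ belongs to its image.

Let $C_0$ be a stable curve with Kuranishi space $(D,0)$. A \emph{cover over $C_0$} is an admissible cover together with an identification of the stable model of its source with $C_0$. It induces a map $D_\varphi\to D$. We use properness of the space of admissible covers in the following form. Suppose that points of $D$ with smooth fibers converge to $0$, and that each fiber is given a map to $\PP^1$ of degree at most $k$. After passing to a subsequence, these points and maps come from points of a single $D_\varphi$ converging to the origin.

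We will need leading coefficients. Given local coordinates on the two branches at a node, a smoothing parameter $t$ is \emph{adapted} to them if the family is locally $xy=t$, where $x$ and $y$ restrict to the given coordinates to first order. This determines $t$ up to a unit with value $1$ at the origin. We write $\approx$ for equality up to such a unit. Adapted parameters obey two rules.
\begin{enumerate}[(R1)]
\item If $\varphi$ is given on the two branches at a node by $\alpha x^e+\cdots$ and $\beta y^e+\cdots$, then $u\approx\alpha\beta\, t^e$. This is~\eqref{eq:HM} after rescaling the coordinates.
\item Suppose stabilization contracts a chain of rational curves to a node, and each of these curves has coordinates $x$ and $1/x$ at its two nodes. Then the parameter of the resulting node is $\approx$ the product of the parameters along the chain.
\end{enumerate}

\subsection{Two ramification estimates}
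Let $f\colon Y\to\PP^1$ be a nonconstant map from a smooth curve with marked points $p_1,\dots,p_v$. Write $\ram(f)$ for the degree of its ramification divisor away from the marked points, and $\nu(f)$ for the number of distinct values $f(p_i)$. The \emph{special values} of $f$ are its branch values and the values $f(p_i)$.

\begin{lemma}\label{lem:general}
Fix $k,\gamma,v$ with $3\gamma-3+v>0$. For $Y$ in a dense Zariski open subset of $\cM_{\gamma,v}$, every map $f$ of degree at most $k$ satisfies
\[
\ram(f)+\nu(f)\ge 3\gamma+v.
\]
Equality holds for finitely many $f$ up to automorphisms of $\PP^1$. For each of these:
\begin{enumerate}[(i)]
\item the ramification points away from the $p_i$ are simple, and their images are distinct from each other and from the $f(p_i)$;
\item the moduli of the $3\gamma+v$ special values are local coordinates on the deformation space of $(Y,p_1,\dots,p_v)$.
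\end{enumerate}
\end{lemma}

\begin{proof}
Pointed covers of genus $\gamma$ and degree at most $k$ fall into finitely many Hurwitz spaces. A space of covers with $b$ special values is smooth of dimension $\max(b-3,0)$. Remove from $\cM_{\gamma,v}$ the closures of the images of the spaces with $b<3\gamma+v$. For the spaces with $b=3\gamma+v$, remove the closures of the sets of critical values. What remains is dense. Over it we have $3\gamma+v\le b\le\ram(f)+\nu(f)$. Equality on the right is (i), and equality on the left gives (ii) and finiteness.
\end{proof}

We call the pointed curves in this open set \emph{general}.

\begin{lemma}\label{lem:tree}
Let $\Theta$ be a tree of rational components of an admissible cover, meeting the rest of the source at a single node of index $e$. The total ramification of the cover at smooth points of the source lying on $\Theta$ is at least $e-1$. If it is zero, then $\Theta$ maps isomorphically onto the part of $T$ beyond the image of that node.
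\end{lemma}

\begin{proof}
For a component $Y$ of $\Theta$, let $d_Y$ be its degree, and let $e_Y\le d_Y$ be the index of its node in the direction of the attaching point. Summing the Riemann--Hurwitz formula over $\Theta$ shows that the ramification in question is
\[
e-1+2\sum_Y(d_Y-e_Y).
\]
If this vanishes, then $e=1$ and $d_Y=e_Y$ for all $Y$. Moving outward from the attaching point, we find that every component has degree $1$. Such a component has exactly one node over each node on its image, and the claim follows.
\end{proof}

\section{The gonality locus near a bouquet}

We determine the covers of small degree over a particular stable curve, and the equations that they impose on its deformations.

\subsection{Setup}\label{sec:setup}
Fix integers $c\ge1$ and $h\ge0$ of the same parity, and positive even integers $n_1,\dots,n_c$. A \emph{hub} is a smooth pointed curve $(X,a_1,b_1,\dots,a_c,b_c)$ of genus $h$. A \emph{bead} is a smooth curve of genus $1$ with two marked points. A \emph{bouquet} $C_0$ is obtained from a hub by joining $a_j$ to $b_j$ with a chain of $n_j+1$ beads, for each $j$. Its genus is
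\[
g=h+\sum_{j=1}^c(n_j+2).
\]
Define $k$ and $d$ by $2k=g+2-c$ and $2d=h+c+2$. Throughout, the hub and the beads are general in the sense of Lemma~\ref{lem:general}.

When working with a single loop we drop the index $j$. Its nodes are numbered $0,\dots,n+1$, from $a$ to $b$, and the $i$th bead lies between nodes $i-1$ and $i$.

Write each bead as $(\CC/\Lambda,0,1)$, with local coordinates $z$ and $1-z$ at its two marked points. The involution $z\mapsto 1-z$ exchanges these coordinates. The Weierstrass invariants $\eta=(g_2,g_3)$ of $\Lambda$ are local coordinates on $\cM_{1,2}$, and general beads correspond to a dense open set $\Omega\subset\CC^2$. Recall that the Weierstrass function $\sigma(z)=\sigma(z;\eta)$ is entire in $(z,\eta)$. For $e\ge1$, put
\[
\rho_e(\eta)=\frac{\sigma(e+1)}{\sigma(e)\,\sigma(1)^{2e+1}}.
\]
On a general bead, the point $1$ is not torsion of order at most $k$, since this would give a map with $\ram=\nu=2$. Thus $\rho_e$ is a unit on $\Omega$ for $e<k$.

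Choose local coordinates at the marked points of the hub, varying holomorphically with its moduli $x$. The Kuranishi space $D$ of $C_0$ then has coordinates $(x,t,\eta)$, with one $\eta_i$ for each bead and one $t_i$ for each node. We take the $t_i$ to be adapted to our local coordinates at every point of the locus $t=0$.

\begin{definition}
A \emph{slope sequence} on a loop is a sequence $s=(s_0,\dots,s_{n+1})$ of nonzero integers with $|s_i|\le k$, in which two consecutive entries either differ by $1$ or form the set $\{1,-1\}$. It is an \emph{arch} if $s_0=s_n=1$, $s_{n+1}=-1$, and $s_i>0$ for all $i\le n$.

For $e\ge1$, give a step between $e$ and $e+1$ the weight $\rho_e$, and a step between $-e$ and $-e-1$ the weight $\rho_e^{-1}$, regardless of direction. Give a step between $1$ and $-1$ the weight $1$. Writing $\rho_{s_{i-1},s_i}$ for the weight of the $i$th step, define
\[
\lambda_s(t,\eta)=\prod_{i=0}^{n+1}t_i^{s_i}\prod_{i=1}^{n+1}\rho_{s_{i-1},s_i}(\eta_i).
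\]
\end{definition}

Note that $\lambda_{-s}=\lambda_s^{-1}$.

\begin{definition}
A \emph{hub pencil} is a map $f\colon X\to\PP^1$ of degree $d$ with $f(a_j)=f(b_j)$ for all $j$, up to automorphisms of $\PP^1$.
\end{definition}

A hub pencil has $\nu(f)\le c$ and total ramification $2h-2+2d=3h+c$. It therefore attains equality in Lemma~\ref{lem:general}. It is simply branched, the $c$ values $f(a_j)$ are distinct, and none of them is a branch value. Using our local coordinates, we set
\[
\kappa_j(f)=f'(b_j)/f'(a_j)\in\CC^*.
\]
This does not depend on the coordinate on the target. By Lemma~\ref{lem:general}(ii), $f$ deforms uniquely with the hub, and we denote the deformation by $f_x$.

\subsection{Necessary conditions}

\begin{proposition}\label{prop:necessary}
There is a finite set $\cK\subset\CC^*$, closed under inversion and depending only on $k$ and on the hub with its local coordinates, with the following property. Let $\varphi$ be a cover over $C_0$ of degree at most $k$.
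\begin{enumerate}[(i)]
\item The degree of $\varphi$ is $k$, and on each loop $\varphi$ determines a slope sequence $s$ up to sign.
\item On the locus of smooth curves in $D_\varphi$, the function $\lambda_s$ agrees with a unit on $D_\varphi$ whose value at the origin lies in $\cK$.
\item If all $c$ slope sequences are arches, then $f=\varphi|_X$ is a hub pencil, and this value on the $j$th loop is $\kappa_j(f)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The source of $\varphi$ consists of a \emph{core} and some trees of rational curves attached to it. The core consists of the hub, the beads, and chains of rational \emph{bridges} inserted at nodes of $C_0$.

\smallskip\noindent{\sc I. The ramification count.}
For a component $Y$ of the core, mark the points where it meets other components of the core, and write $\ram(Y)=\ram(\varphi|_Y)$. Lemma~\ref{lem:tree} and the Riemann--Hurwitz formula give
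\begin{equation}\label{eq:budget}
\sum_Y\ram(Y)\le 2g-2+2\deg\varphi\le 3g-c.
\end{equation}
Say that a loop \emph{turns} at one of its components if the two nodes of the loop on that component have the same image. A loop gives a closed walk in the dual tree of $T$. It turns over each leaf of the subtree that it traverses, so it turns at least twice.

By Lemma~\ref{lem:general}, a bead has $\ram\ge3$, and $\ram\ge4$ if its loop turns there. The same lemma shows that $\ram(X)$ is at least $3h$ plus the number of loops turning at $X$. A bridge of degree $d_Y$ whose nodes have indices $e,e'$ has $\ram=2d_Y-e-e'$. If its loop turns there, then $e+e'\le d_Y$, so $\ram\ge2$. The genera of the components sum to $g-c$, so
\[
\sum_Y\ram(Y)\ge 3(g-c)+2c=3g-c.
\]
Comparing with~\eqref{eq:budget}, we have equality throughout. Hence $\deg\varphi=k$, each loop turns exactly twice, and every bridge has $\ram=0$. In particular, no loop turns at a bridge.

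\smallskip\noindent{\sc II. The slope sequence.}
Each bridge maps by a power of a coordinate, so the index is constant along the chain inserted at a node of $C_0$. The two turns divide a loop into two arcs, and both trace out the same simple path in the dual tree of $T$. Let $s_i$ be the index at the $i$th node, with a positive sign on one arc and a negative sign on the other.

A bead has $\ram=2+2d_Y-e-e'$. At a turn this equals $4$ and $e+e'\le d_Y$, so $d_Y=2$ and $e=e'=1$. The map is then the quotient by $z\mapsto1-z$. At any other bead $\ram=3$, so the indices are $d_Y-1$ and $d_Y$. Thus $s$ is a slope sequence, which proves (i). In the second case put $e=d_Y-1$. Up to the involution of the bead and a choice of target coordinate, the divisor of the map is $(e+1)[1]-e[0]-[e+1]$, so the map is
\begin{equation}\label{eq:w}
w(z)=\frac{\sigma(1-z)^{e+1}}{\sigma(z)^e\,\sigma(e+1-z)}.
\end{equation}

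\smallskip\noindent{\sc III. The equation.}
On each interior component of the path in $T$, choose a coordinate $w$ with a zero and a pole at the two nodes of the path, and use $w$ and $1/w$ as local coordinates. Choose any local coordinates at the two ends. Let $U$ be the product of the adapted smoothing parameters along the path. We compute $U$ from one arc of the loop, by applying (R1) at each of its nodes and then (R2). The result is $\prod t_i^{|s_i|}$, taken over the arc, multiplied by the leading coefficients of $\varphi$ at these nodes. We collect these coefficients by component.

On a bridge the two coefficients have product $1$. On a bead in the interior of the arc, formula~\eqref{eq:w} gives
\[
w=\frac{(1-z)^{e+1}}{\sigma(1)^e\sigma(e)}+\cdots\quad\text{at }z=1,
\qquad
\frac1w=\frac{\sigma(e+1)}{\sigma(1)^{e+1}}\,z^e+\cdots\quad\text{at }z=0,
\]
so the product is $\rho_e$. A bead at a turn contributes the same coefficient to both arcs, by its symmetry. Dividing the two expressions for $U$, we see that $\lambda_s$ agrees with a unit whose value at the origin depends only on $\varphi|_X$, the loop, and the choice of sign. The map $\varphi|_X$ attains equality in Lemma~\ref{lem:general}, so it has finitely many possibilities. This proves (ii).

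If all the sequences are arches, then every loop turns at $X$, with index $1$ at $a_j$ and $b_j$. Thus $f=\varphi|_X$ has total ramification $\ram(X)=3h+c$, and so has degree $d$. The hub contributes $f'(a_j)$ to the positive arc and $f'(b_j)$ to the negative arc. This proves (iii).
\end{proof}

\begin{remark}[Genus seven]
Take $h=c=1$ and $n=4$. The slope sequences
\[
s=(1,2,1,-1,-2,-1),\quad s'=(-1,1,2,1,-1,-2),\quad s''=(-2,-1,1,2,1,-1)
\]
satisfy $\lambda_s\lambda_{s''}=\lambda_{s'}$. This reflects the triples of pencils mentioned in the introduction. Section~\ref{sec:paths} is devoted to avoiding such relations.
\end{remark}

\subsection{Branches indexed by arches}
For arches, the necessary conditions have a converse.

\begin{proposition}\label{prop:branch}
Let $f$ be a hub pencil, and choose an arch $s^j$ on each loop. There is a unique cover $\varphi$ over $C_0$ of degree $k$ with these data, and it is simply branched. The space $D_\varphi$ is smooth and embeds in $D$. Its image is cut out by $c$ equations which, away from the boundary, read
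\[
\lambda_{s^j}=K_j,\qquad j=1,\dots,c.
\]
Here $K_j$ is a holomorphic unit on $D$ whose restriction to $t=0$ is $\kappa_j(f_x)$.
\end{proposition}

\begin{proof}
{\sc I. Existence.}
Start with the target of $f$. For each loop, attach at $f(a)$ a chain of rational curves $P_1,\dots,P_{n+1}$. Call the result $T$. For $i\le n$, map the $i$th bead to $P_i$ by~\eqref{eq:w}, or by its composite with the involution, so that the indices are $s_{i-1}$ and $s_i$. Map the last bead to $P_{n+1}$ by the quotient by its involution. At the last node of the loop, insert $n$ bridges mapping isomorphically to $P_n,\dots,P_1$.

Every other point of this curve over a node of $T$ is unramified. At each such point, attach a copy of the part of $T$ beyond the node. The result is an admissible cover, and it is simply branched by Lemma~\ref{lem:general}(i). It has $3h+c+\sum(3n_j+4)=3g-c$ branch points, so its degree is $k$.

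\smallskip\noindent{\sc II. Uniqueness.}
Consider any cover with the given data. Its restrictions to the hub and the beads are those above. These components have distinct images in $T$, because the values $f(a_j)$ are distinct and each positive arc traces out a simple path.

Let $v(P)$ be the number of nodes and marked points on a component $P$ of $T$. By stability $v(P)\ge3$. Since $T$ has at most $3g-c$ marked points,
\[
\sum_P(v(P)-2)\le 3g-c-2.
\]
By Lemma~\ref{lem:general}, the image of the hub has $v\ge3h+2c$ and the image of each bead has $v\ge5$. These components already contribute
\[
3h+2c-2+3\sum_j(n_j+1)=3g-c-2
\]
to the sum. Hence $T$ has no other components and no other special points. So $T$ and the core are as in Step I, and all ramification at smooth points lies on the hub and the beads. The attached trees are now determined by Lemma~\ref{lem:tree}.

\smallskip\noindent{\sc III. Deformations.}
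Over each node of $T$ lies exactly one node of a positive arc, and all other nodes over it have index $1$. By~\eqref{eq:HM}, the space $D_\varphi$ is smooth. Its coordinates are the moduli of the components of $T$, together with $t_0,\dots,t_n$ on each loop. By Lemma~\ref{lem:general}(ii), we may replace the former by $(x,\eta)$. Therefore $D_\varphi$ embeds in $D$ as a graph, which expresses the $c$ parameters $t_{n+1}$ in terms of the other coordinates. Let $K_j$ be the unit of Proposition~\ref{prop:necessary}(ii), viewed as a function of these other coordinates. Since $t_{n+1}$ has exponent $-1$ in $\lambda_{s^j}$, the equations $\lambda_{s^j}=K_j$ describe the graph. Applying Proposition~\ref{prop:necessary}(iii) at each point of the locus $t=0$ computes $K_j$ there.
\end{proof}

\section{Independent families of arches}\label{sec:paths}

In this section we work with a single loop, with $n\ge20$ even. Note that then $k>8$. We regard the $\lambda_s$ as nowhere vanishing functions of $(\tau,\eta)$ on
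\[
\cP=(\CC^*)^{n+2}\times\Omega^{n+1},
\]
writing $\tau_i$ in place of $t_i$. This space has dimension $3n+4$. We find $3n-57$ arches whose equations are independent and imply no others.

\subsection{The construction}

\begin{construction}
Let $1\le r\le6$, and let $q$ be odd with $13\le q\le n-1-2r$. Start with the arch $(1,2,1,2,\dots,1,-1)$ and make two changes.
\begin{enumerate}[(i)]
\item Raise $s_{2r}$ from $1$ to $3$. We call this the \emph{tooth}.
\item Set $s_{q+i}=2+\min(i,2r-i)$ for $0\le i\le2r$. We call this the \emph{peak}, and $r$ its \emph{height}.
\end{enumerate}
The resulting arches $s^{r,q}$ are called \emph{distinguished}. Their number is at least
\[
\sum_{r=1}^6\Bigl(\frac n2-r-6\Bigr)=3n-57.
\]
\end{construction}

The position of the tooth records the height of the peak. This lets us compensate for the differences between the six kinds of peak, first for edge lengths and then for the functions $\lambda_s$.

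\begin{lemma}\label{lem:lengths}
There are positive integers $\ell_0,\dots,\ell_{n+1}$ such that $\sum\ell_is_i=0$ for every distinguished arch $s$.
\end{lemma}

\begin{proof}
Put $\ell_{2r}=22-r(r+1)/2$ for $1\le r\le6$, and $\ell_i=1$ for the other $i\le n$. A peak of height $r$ increases $\sum_{i\le n}\ell_is_i$ by $r(r+1)$, and its tooth increases it by $44-r(r+1)$. So this sum is the same for all distinguished arches, and we take it to be $\ell_{n+1}$.
\end{proof}

\subsection{Excluding the other slope sequences}
Define a submanifold $\Sigma\subset\cP$ with free parameters $\eta\in\Omega$ and $\theta,\tau_0,\tau_1,\tau_3,\dots,\tau_{13}\in\CC^*$, as follows. All the $\eta_i$ equal $\eta$, we have $\tau_i=1$ for $14\le i\le n$, and
\[
\tau_{2r}=\theta\prod_{e=2}^{r+1}\frac{\rho_1}{\rho_e}\quad(1\le r\le6),
\qquad
\tau_{n+1}=\theta^2\rho_1^{n-2}\rho_2^2\;\tau_0\prod_{r=0}^{6}\tau_{2r+1}^2\prod_{r=1}^6\tau_{2r}.
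\]

\begin{lemma}\label{lem:exclude}
If $s$ is distinguished, then $\lambda_s=1$ on $\Sigma$. Conversely, if $s$ is a slope sequence and $\lambda_s$ is constant on a nonempty open subset of $\Sigma$, then $s$ or $-s$ is distinguished.
\end{lemma}

\begin{proof}
The weights of the steps of $s^{r,q}$ have product
\begin{equation}\label{eq:profile}
\rho_1^{n-2-2r}\,\rho_2^2\prod_{e=2}^{r+1}\rho_e^2,
\end{equation}
and the first claim follows by substitution.

For the converse, we first note that the meromorphic functions $\rho_e$ on $\CC^2$ are multiplicatively independent modulo constants. Indeed, at a lattice for which $1$ has exact order $e+1$ in $\CC/\Lambda$, the function $\rho_e$ vanishes while $\rho_1,\dots,\rho_{e-1}$ are finite and nonzero.

Choose the sign of $s$ so that $p=-s_{n+1}$ is positive. On $\Sigma$, the exponent in $\lambda_s$ of each of $\theta,\tau_0,\tau_1,\tau_3,\dots,\tau_{13}$ must vanish. This gives
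\[
s_0=p,\qquad s_1=s_3=\dots=s_{13}=2p,\qquad s_2+s_4+\dots+s_{12}=8p.
\]
Since $s_0$ and $s_1$ are consecutive entries, $p=1$. Each of $s_2,\dots,s_{12}$ with even index is then $1$ or $3$, so exactly one of them, say $s_{2r}$, equals $3$.

By multiplicative independence, the product of the $n+1$ weights of $s$ now equals~\eqref{eq:profile} as a formal monomial in the $\rho_e$. That monomial has degree $n$. Each weight has degree at most $1$, and the last has degree at most $0$ because $s_{n+1}<0$. Hence the first $n$ weights have degree $1$, and $s$ is an arch.

The tooth accounts for a factor $\rho_2^2$. Between positions $13$ and $n$, the sequence therefore starts at $2$, ends at $1$, steps exactly twice between $e$ and $e+1$ for each $2\le e\le r+1$, and goes no higher. Each such pair of steps consists of one ascent and one descent. So these steps form a single peak of height $r$, and $s$ is distinguished.
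\end{proof}

\subsection{Independence}

\begin{lemma}\label{lem:independent}
There is a point of $\Sigma$ at which the differentials $d\lambda_s$ on $\cP$, for $s$ distinguished, are linearly independent.
\end{lemma}

\begin{proof}
Express the forms $d\log\lambda_s$ in terms of the $d\log\tau_i$ and $d\eta_i$. Along $\Sigma$ the resulting matrix depends only on $\eta$. It extends holomorphically to a neighborhood of $\eta=0$, where $\sigma(z)=z$. Since $\Omega$ is dense, it suffices to prove independence at $\eta=0$.

We have $\log(\sigma(z)/z)=-g_2z^4/240-g_3z^6/840+O(|\eta|^2)$. Put $A(e)=2e^3-2e$ and $B(e)=3e^5-5e^3+2e$. At $\eta=0$,
\begin{align*}
-240\,\partial_{g_2}\log\rho_e&=(e+1)^4-e^4-(2e+1)=A(e)+A(e+1),\\
-840\,\partial_{g_3}\log\rho_e&=(e+1)^6-e^6-(2e+1)=B(e)+B(e+1).
\end{align*}
Suppose $\sum_sy_s\,d\log\lambda_s=0$, where $s$ runs over the distinguished arches. The coefficient of $d\log\tau_{n+1}$ gives $\sum y_s=0$, and that of $d\log\tau_i$ gives $\sum y_ss_i=0$. For $1\le i\le n$, the coefficients of $d\eta_i$ give
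\[
\sum_sy_s\bigl(A(s_{i-1})+A(s_i)\bigr)=\sum_sy_s\bigl(B(s_{i-1})+B(s_i)\bigr)=0.
\]
Since $A(s_0)=B(s_0)=0$, induction on $i$ yields $\sum y_sA(s_i)=\sum y_sB(s_i)=0$. Therefore
\[
\sum_sy_s\,s_i^{\,p}=0\qquad\text{for }p=0,1,3,5\text{ and }0\le i\le n.
\]
For fixed $i$, the entries $s_i$ all lie in $\{1,3,5,7\}$ or all lie in $\{2,4,6,8\}$. By Descartes' rule of signs, the functions $1,e,e^3,e^5$ are linearly independent on any four positive numbers. It follows that
\begin{equation}\label{eq:vertex}
\sum_{s\,:\,s_i=e}y_s=0\qquad\text{for all }i\le n\text{ and all }e.
\end{equation}
Among the distinguished arches with peak of height at most $r$, only $s^{r,q}$ takes the value $r+2$ at position $q+r$. Descending induction on $r$, using~\eqref{eq:vertex}, shows that every $y_s$ vanishes.
\end{proof}

We combine the two lemmas in the form needed later.

\begin{proposition}\label{prop:point}
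Let $s^1,\dots,s^m$ be distinct distinguished arches. There is $\delta>0$ with the following property. Given $v_1,\dots,v_m$ with $|v_i-1|<\delta$ and a finite set $\cK\subset\CC^*$, there is a point of $\cP$ at which
\begin{enumerate}[(i)]
\item $\lambda_{s^i}=v_i$ for all $i$, and the $d\lambda_{s^i}$ are linearly independent;
\item $\lambda_s\notin\cK$ for every slope sequence $s$ other than $\pm s^1,\dots,\pm s^m$.
\end{enumerate}
\end{proposition}

\begin{proof}
Near the point of Lemma~\ref{lem:independent}, complete $\lambda_{s^1},\dots,\lambda_{s^m}$ to coordinates $(v,w)$ on a polydisc in $\cP$. The slice $v=(1,\dots,1)$ contains a nonempty open subset of $\Sigma$. For each $s$ as in (ii), the function $\lambda_s$ is nonconstant on this slice. This follows from Lemma~\ref{lem:independent} if $s$ or $-s$ is distinguished, and from Lemma~\ref{lem:exclude} otherwise. There are finitely many slope sequences, so the same holds on every slice with $v$ sufficiently close to $(1,\dots,1)$. On such a slice, the locus where (ii) fails is a proper analytic subset, and we take any point outside it.
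\end{proof}

\section{Lifting to smooth curves}\label{sec:lift}

In this section, we prove Theorems~\ref{thm:A} and~\ref{thm:B}.

\subsection{Choosing the hub}
When $c\ge2$, a new problem arises: the arches belonging to different pencils might be recombined, loop by loop, to produce further pencils. We prevent this by giving each pencil its own restriction to the hub.

We use two known results. First, let $(X,z_1,\dots,z_c)$ be a sufficiently general pointed curve of genus $h$, with $h+c=2d-2$. Up to automorphisms of $\PP^1$, there are exactly $\frac1d\binom{2d-2}{d-1}$ maps $X\to\PP^1$ of degree $d$ that are ramified at every $z_j$, and this ramification is simple~\cite{EH,Os}. This Catalan number is at least $2^{d-2}$. Second, each component of the variety of integral curves of bidegree $(d,d)$ and geometric genus $h$ in $\PP^1\times\PP^1$ has dimension $4d+h-1$, and its general member is nodal~\cite{DS,Ty}.

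\begin{proposition}\label{prop:hub}
Let $c\ge2$, $m\le2^{d-2}$, and $\delta>0$. There is a general hub, with local coordinates at its marked points, such that
\begin{enumerate}[(i)]
\item each function $\kappa_j$ is injective on the set of hub pencils;
\item there are distinct hub pencils $f_1,\dots,f_m$ with $|\kappa_j(f_i)-1|<\delta$ for all $i,j$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first show that (i) holds on a dense Zariski open subset of $\cM_{h,2c}$. By Lemma~\ref{lem:general}, the space of general hubs with two distinct hub pencils $f,\tilde f$ is \'etale over $\cM_{h,2c}$. The ratio $\kappa_j(f)/\kappa_j(\tilde f)$ is independent of local coordinates and is a regular function on this space. It suffices to show that it is not identically $1$ on any component.

Since $f$ is simply branched, its monodromy group is $S_d$, and $\CC(X)/\CC(f)$ has no proper intermediate field. Hence $(f,\tilde f)$ maps $X$ birationally onto a curve of bidegree $(d,d)$. The marked points lie over singular points of this curve, so the curve determines them up to finitely many choices. Allowing all coordinates on the two targets, each component thus gives a family of curves of dimension
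\[
(3h-3+2c)+6=4d+h-1.
\]
Its general member is therefore nodal. The branches through $a_j$ and $b_j$ then have distinct tangents, which says that $\kappa_j(f)\ne\kappa_j(\tilde f)$.

For (ii), take $(X,z_1,\dots,z_c)$ as above, with $X$ Petri general. The pencils of degree $d$ on $X$ form a manifold of dimension $2d-2-h=c$. Choose a coordinate $z$ near each $z_j$, and let $a_j,b_j$ be nearby points. The $c$ divided differences
\[
\frac{f(b_j)-f(a_j)}{b_j-a_j}
\]
are holomorphic in $(f,a,b)$, for a local choice of representatives $f$ that are finite at the $z_j$. At $a_j=b_j=z_j$ they become $f'(z_j)$, and so they have at least $m$ isolated common zeros. Isolated zeros of $c$ functions on a manifold of dimension $c$ persist under perturbation. For $(a,b)$ close to $(z,z)$, we obtain $m$ distinct maps of degree $d$ with $f(a_j)=f(b_j)$ for all $j$.

For such a map, write $f-f(a_j)=(z-a_j)(z-b_j)u(z)$ near $z_j$. The limiting map is simply ramified, so the limit of $u$ is nonzero at $z_j$. In the coordinates $z-a_j$ and $b_j-z$ we have $\kappa_j(f)=u(b_j)/u(a_j)$, which tends to $1$. Finally, as $X$ is sufficiently general, we can choose $(a,b)$ arbitrarily close to $(z,z)$ so that the hub is general and satisfies (i).
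\end{proof}

\subsection{Proof of the existence theorems}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
We choose a bouquet, smooth it along $m$ branches, and check that no other pencil survives.

\smallskip\noindent{\sc I. The numerical data.}
For Theorem~\ref{thm:A}, take $c=h=1$ and $n_1=g-3$. Then $3n_1-57=3g-66\ge m$.

For Theorem~\ref{thm:B} we may assume $c\ge2$. Put $\mu=\lceil\log_2m\rceil\ge1$. Let $h\ge0$ be least with $h\equiv c\pmod2$ and $h+c\ge2\mu+2$. Then $h\le2\mu$ and $2^{d-2}\ge m$. Let $n$ be the least even integer with $3n-57\ge m$, so that $3(n+2)\le m+68$. The hypothesis gives $g-h\ge c(n+2)$. Since $g\equiv c\equiv h\pmod 2$, we can write $g-h=\sum(n_j+2)$ with even integers $n_j\ge n$.

In both cases $n_j\ge20$, and on the $j$th loop we can choose distinct distinguished arches $s^{1j},\dots,s^{mj}$.

\smallskip\noindent{\sc II. The bouquet.}
Choose $\delta$ as in Proposition~\ref{prop:point}, valid for all the loops. If $c\ge2$, choose the hub and $f_1,\dots,f_m$ by Proposition~\ref{prop:hub}. If $c=1$, take the hub to be a general bead. It has a unique hub pencil, for which $\kappa_1=1$, and we let every $f_i$ be this pencil.

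Let $\cK$ be the finite set attached to the hub by Proposition~\ref{prop:necessary}. On the $j$th loop, apply Proposition~\ref{prop:point} with $v_i=\kappa_j(f_i)$ to obtain a point $Q_j\in\cP_j$. Let $C_0$ be the bouquet with the chosen hub and with beads given by the $\eta$-coordinates of the $Q_j$. For each $i$, Proposition~\ref{prop:branch} gives a cover $\varphi_i$ with data $(f_i;s^{i1},\dots,s^{ic})$. It also gives a submanifold $Z_i\subset D$ of codimension $c$, with equations $\lambda_{s^{ij}}=K_{ij}$.

\smallskip\noindent{\sc III. Smoothing.}
Let $x_0$ be the modulus of the hub, and let $W$ be a small neighborhood of $Q=(x_0,Q_1,\dots,Q_c)$ in the space of coordinates $(x,\tau,\eta)$. Using the integers of Lemma~\ref{lem:lengths} on each loop, define for small $\varepsilon\in\CC$
\[
\Phi_\varepsilon\colon W\to D,\qquad (x,\tau,\eta)\mapsto(x,t,\eta),\quad t_i=\varepsilon^{\ell_i}\tau_i.
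\]
For $\varepsilon\ne0$ this is an open embedding into the locus of smooth curves. For every slope sequence,
\begin{equation}\label{eq:scaling}
\lambda_s\circ\Phi_\varepsilon=\varepsilon^{\sum\ell_is_i}\,\lambda_s(\tau,\eta),
\end{equation}
and the exponent vanishes when $s$ is distinguished. So $\Phi_\varepsilon^{-1}(Z_i)$ is cut out by the functions
\[
F_{ij}=\lambda_{s^{ij}}(\tau,\eta)-K_{ij}\circ\Phi_\varepsilon,\qquad j=1,\dots,c.
\]
These are holomorphic in all variables, including at $\varepsilon=0$, where they equal $\lambda_{s^{ij}}(\tau,\eta)-\kappa_j((f_i)_x)$. At $\varepsilon=0$ all $mc$ functions vanish at $Q$. Their differentials in $(\tau,\eta)$ are independent there, by Proposition~\ref{prop:point}(i) and because different loops involve different variables. The implicit function theorem gives a common zero $Q(\varepsilon)$, tending to $Q$, at which the differentials remain independent.

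For small $\varepsilon\ne0$, let $C_\varepsilon$ be the smooth curve over $\Phi_\varepsilon(Q(\varepsilon))$. The submanifolds $Z_1,\dots,Z_m$ meet transversally at this point, and each gives a simply branched map $\varphi_{i,\varepsilon}\colon C_\varepsilon\to\PP^1$ of degree $k$. Since $\varphi_{i,\varepsilon}$ extends along $Z_i$, the space $N_{\varphi_{i,\varepsilon}}$ lies in the conormal space of $Z_i$. Its dimension is at least $c$, so the two spaces are equal. Hence the $m$ pencils are transverse, and in particular distinct.

\smallskip\noindent{\sc IV. There are no other pencils.}
Suppose that, for a sequence $\varepsilon\to0$, the curve $C_\varepsilon$ has a nonconstant map $\psi_\varepsilon$ to $\PP^1$ of degree at most $k$ that is not equivalent to any $\varphi_{i,\varepsilon}$. By Section~\ref{sec:limits}, a subsequence converges to a cover $\psi$ over $C_0$. Let $s$ be its slope sequence on the $j$th loop. By Proposition~\ref{prop:necessary}(ii) and~\eqref{eq:scaling}, the numbers
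\[
\varepsilon^{\sum\ell_is_i}\,\lambda_s(Q(\varepsilon))
\]
converge to an element of $\cK\subset\CC^*$. The second factor converges to $\lambda_s(Q_j)\in\CC^*$. So the exponent is zero and the limit is $\lambda_s(Q_j)\in\cK$. By Proposition~\ref{prop:point}(ii), up to sign $s=s^{i_jj}$ for some index $i_j$.

All the slope sequences of $\psi$ are thus arches. By Proposition~\ref{prop:necessary}(iii), the map $f=\psi|_X$ is a hub pencil, and
\[
\kappa_j(f)=\lambda_{s^{i_jj}}(Q_j)=\kappa_j(f_{i_j})\qquad\text{for all }j.
\]
If $c\ge2$, Proposition~\ref{prop:hub}(i) gives $f=f_{i_j}$ for all $j$, so the indices $i_j$ have a common value $i$. If $c=1$, there is only one index and only one hub pencil. In either case $\psi=\varphi_i$, by the uniqueness in Proposition~\ref{prop:branch}. But $D_{\varphi_i}\to D$ is injective, so $\psi_\varepsilon$ is equivalent to $\varphi_{i,\varepsilon}$ for small $\varepsilon$ in the subsequence. This is a contradiction.

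For small $\varepsilon\ne0$, the curve $C_\varepsilon$ therefore has gonality $k$ and exactly $m$ minimal pencils.
\end{proof}

\section{Application to canonical syzygies}

We now prove Theorem~\ref{thm:C}. Throughout, $C$ has genus $g=2k-1\ge7$ and gonality $k$. Put $H=H^0(C,\omega_C)$, and let $I\subset\Sym H$ be the canonical ideal. We use the standard identification
\[
K_{k-1,1}(C,\omega_C)=\ker\bigl(\textstyle\bigwedge^{k-2}H\otimes I_2\to\bigwedge^{k-3}H\otimes I_3\bigr).
\]

\subsection{The syzygies of one pencil}
Let $L$ be a minimal pencil of type I. Put $V=H^0(L)$, and let $w_1,\dots,w_k$ be a basis of $W=H^0(\omega_C\otimes L^{-1})$. Multiplication $V\otimes W\to H$ gives a $2\times k$ matrix of linear forms. Its $2\times2$ minors $q_{ij}$ are linearly independent and cut out the scroll of the pencil~\cite{Sch}.

For $v\in V$, multiplication by $v$ induces a map $\bigwedge^{k-2}W\to\bigwedge^{k-2}H$, which is homogeneous of degree $k-2$ in $v$. Polarizing, we obtain a map $\mu_P$ for each $P\in\Sym^{k-2}V$. The last Eagon--Northcott syzygies of the scroll are
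\[
\gamma_P=\sum_{i<j}(-1)^{i+j}\mu_P(w_1\wedge\dots\widehat{w_i}\dots\widehat{w_j}\dots\wedge w_k)\otimes q_{ij}\in K_{k-1,1}(C,\omega_C).
\]
Let $U_L$ be the space of all the $\gamma_P$. The next lemma is a case of the known fact that a last syzygy of a scroll determines the scroll. We include a short proof.

\begin{lemma}\label{lem:scroll}
The space $U_L$ has dimension $k-1$. If $L$ and $L'$ are distinct minimal pencils of type I, then $U_L\cap U_{L'}=0$.
\end{lemma}

\begin{proof}
We claim that $\mu_P$ is injective for $P\ne0$. Let $u$ span $H^0(\omega_C\otimes L^{-2})$, and let $v_1,v_2$ be a basis of $V$. By the base point free pencil trick, the kernel of $V\otimes W\to H$ is spanned by $v_1\otimes uv_2-v_2\otimes uv_1$. Counting dimensions, the map is surjective. Let $\mathrm{SL}(V)$ act on $W$, in the standard way on $uV$ and trivially on a complement. The kernel is invariant, so there is an induced action on $H$. The set of $[P]$ for which $\mu_P$ is not injective is then closed and invariant in $\PP(\Sym^{k-2}V)$. If it were nonempty, it would contain the unique closed orbit, and hence a point $[v^{k-2}]$. But multiplication by $v\neq 0$ is injective on $W$. This proves the claim.

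It follows that $\gamma_P\ne0$ for $P\ne0$, and that the contractions of $\gamma_P$ with $\bigwedge^{k-2}H^\vee$ span the space of all the $q_{ij}$. Thus a nonzero element of $U_L\cap U_{L'}$ forces the two scrolls to coincide. The entries of the matrix span $H$, so the pencil extends to a morphism from its scroll to $\PP^1$, with fibers $\PP^{k-2}$. Since $k\ge4$, every map $\PP^{k-2}\to\PP^1$ is constant. The two morphisms therefore have the same fibers, and $L=L'$.
\end{proof}

\subsection{The extremal Betti number}
We use the following theorem of Hirschowitz--Ramanan~\cite{HR}, whose hypothesis on the general curve was proved by Voisin~\cite{Vo}. On the Kuranishi space $D$ of $C$ there is a map $A\colon\mathcal E\to\mathcal F$ of vector bundles of equal rank. Here $\mathcal E$ has fiber
\[
\ker\bigl(\textstyle\bigwedge^{k-2}H\otimes\Sym^2H\to\bigwedge^{k-3}H\otimes\Sym^3H\bigr),
\]
and the kernel of $A$ at each point is $K_{k-1,1}$ of the corresponding curve. The divisor of $\det A$ is $k-1$ times the reduced divisor of $k$-gonal curves. The last statement is proved in~\cite{HR} away from the curves with automorphisms, and it extends because these have codimension at least $2$.

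\begin{proof}[Proof of Theorem~\ref{thm:C}]
By transversality, after shrinking $D$ the $k$-gonal divisor is a union of $m$ smooth hypersurfaces $D_1,\dots,D_m$ with normal crossings. The $i$th pencil extends over $D_i$ and remains of type I. Its syzygies $\gamma_P$ form a subbundle $U_i\subset\mathcal E|_{D_i}$ of rank $k-1$ that is killed by $A$.

Work over the regular local ring $\mathcal O_{D,0}$, and let $M$ be the cokernel of the transpose of $A$. Its fiber at $0$ is dual to $K_{k-1,1}(C,\omega_C)$. The surjections $\mathcal E^\vee\to U_i^\vee$ induce a map
\[
\pi\colon M\to N=\bigoplus_{i=1}^mU_i^\vee.
\]
Both modules have projective dimension $1$. At the generic point of $D_i$, the length of $M$ is the order of vanishing of $\det A$, which is $k-1$. Since $M$ surjects onto $U_i^\vee$, the map $\pi$ is an isomorphism there. The module $M$ is Cohen--Macaulay and so has no embedded primes. Hence $\pi$ is injective.

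The cokernel of $\pi$ then has projective dimension at most $2$. If it is nonzero, its support has codimension at most $2$. On the other hand, Lemma~\ref{lem:scroll} shows that $\pi$ is surjective at every point lying on at most two of the $D_i$, and the remaining points have codimension at least $3$. So $\pi$ is an isomorphism. Taking fibers at $0$ gives $b_{k-1,1}=m(k-1)$. The last assertion follows from Theorem~\ref{thm:A}.
\end{proof}

\end{document}
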